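\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A Short Proof of the Higher-Rank Kasteleyn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a planar bipartite graph carrying a space $\R^{n_v}$ at each vertex and a linear map along each edge. Kenyon and Ovenhouse proved that the Kasteleyn determinant of these data is, up to sign, the sum of the traces of all multiwebs in $\G$.

We give a short, self-contained proof. Each trace occurs in the determinant with an explicit sign, and this sign depends only on the edge multiplicities modulo $2$. It therefore suffices to check one move at one face, where the Kasteleyn rule applies directly.
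\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{dimer cover} of a graph is a set of edges meeting every vertex once. For a planar bipartite graph, Kasteleyn's theorem \cite{Kast} expresses the weighted number of dimer covers as the determinant of a signed adjacency matrix. When the edge weights are matrices, the determinant counts \emph{multiwebs} instead, each weighted by a tensor contraction called its \emph{trace}. This was shown by Kenyon \cite{Ken14} for $\mathrm{SL}_2$ weights and by Douglas, Kenyon and Shi \cite{DKS} for $n\times n$ matrices. Kenyon and Ovenhouse \cite[Theorem 3]{KO} proved the general statement, in which the rank varies from vertex to vertex. We reprove their result as Theorem \ref{main} below.

The difficulty is to show that all traces occur with the same sign. The proof in \cite{KO} expands each trace over colorings of half-edges and compares multiwebs that differ along a loop. It needs an inductive formula for the product of the Kasteleyn signs around an arbitrary loop, a count of the multiplicities that the loop encloses, and the fact that loop moves connect all multiwebs. For constant rank, Tata \cite{Tata} gave another proof, using Grassmann variables and winding numbers, which extends to surfaces. Lam, Li and Zaffalon \cite[Theorem 5.2]{LLZ} recently obtained a related formula for $\mathrm{SL}_n$-webs with scalar edge coefficients, taking the signs from the rank-one theory.

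The proof here has two steps. Multilinearity of the determinant shows that the trace of a multiweb $m$ occurs with a sign $s(m)$ given by one permutation (Lemma \ref{expand}). We then show that adding the boundary of a face to $m$ does not change $s(m)$ (Lemma \ref{face}). Moves at single faces do not in general connect the multiwebs; see Example \ref{stuck}. But $s(m)$ makes sense for arbitrary edge multiplicities and depends only on their parities, and modulo $2$ any two multiwebs differ by a sum of faces. We use no colorings and no sign formula for loops, and we do not assume Kasteleyn's theorem.

Several ingredients are old. Face moves go back to Thurston \cite{Thurston}. They are used to prove Kasteleyn's theorem for honeycomb graphs in \cite[Section 3.4]{Lectures}, and to compare the signs of web colorings in \cite{DKS}. The sign count in Lemma \ref{face}, with a cycle for the face and a sign for each cilium, is a one-face version of the loop computation in \cite{KO}. The first step uses the classical mixed discriminant, and traces are identified with coefficients of determinants already in \cite{DKS}. In rank one, signs are described by quadratic forms modulo $2$ in \cite{CR}, and by crossings between two rows of vertices in Speyer's short proof \cite{Speyer}. Our contribution is to extend the sign beyond the set of multiwebs, so that every face move becomes available.

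\section{Multiwebs, Traces and Signs}

This section recalls the definitions of \cite{KO} and sets up notation.

\subsection{Multiwebs and strands}

Let $\G=(B\cup W,E)$ be a finite bipartite graph embedded in the plane, possibly with parallel edges. Fix a positive integer $n_v=\n(v)$ at each vertex, with
\[ \sum_{b\in B}n_b=\sum_{w\in W}n_w=N. \]
For any function $m:E\to\Z_{\ge0}$ put $\deg_m(v)=\sum_{e\ni v}m_e$ and $m!=\prod_e m_e!$. We call $m$ an \emph{$\n$-multiweb} if $\deg_m(v)=n_v$ for all $v$, and write $\Omega_\n$ for the set of these.

At each vertex mark one corner, that is, one wedge between consecutive edges. The mark is called a \emph{cilium}. Starting from it, we order the edges counterclockwise at a black vertex and clockwise at a white vertex. In \cite{KO} only vertices with $n_v$ even carry cilia. We place the others arbitrarily; this will affect neither the traces nor the Kasteleyn signs.

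Fix an order on $B$ and an order on $W$. Given any $m:E\to\Z_{\ge0}$, replace each edge $e$ by $m_e$ parallel \emph{strands}. The \emph{black list} enumerates all strands according to their black endpoints, those at the same vertex being taken counterclockwise from its cilium. The \emph{white list} is formed likewise, going clockwise at white vertices. Let $\pi_m$ be the permutation such that the $i$th strand of the black list is the $\pi_m(i)$th strand of the white list.

\subsection{Traces}

A \emph{connection} $\Phi$ assigns a linear map $\phi_e:\R^{n_b}\to\R^{n_w}$ to each edge $e=bw$. To define the trace of $m\in\Omega_\n$, place at each black vertex the \emph{codeterminant}
\[ \sum_{\sigma\in S_{n_b}}(-1)^\sigma\,u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(n_b)}, \]
where the $u_j$ are the standard basis of $\R^{n_b}$ and the tensor factors correspond to the strands at $b$, in order. Do the same at each white vertex using the dual basis. Contract these tensors along each strand using the map $\phi_e$ of its edge, and divide by $m!$. The result is $\Tr_\Phi(m)$. Moving a cilium rotates the tensor factors cyclically, which has no effect when $n_v$ is odd.

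We write this in coordinates. Divide $\{1,\dots,N\}$ into consecutive intervals $I_b$ of sizes $n_b$, in the order of $B$, and let $S_B\subset S_N$ be the group of permutations preserving each $I_b$. Define $I_w$ and $S_W$ in the same way. Regard $\phi_e$, for $e=bw$, as an $N\times N$ matrix vanishing outside the block $I_w\times I_b$. For a multiweb, the strands at $v$ occupy exactly the positions $I_v$ in the list of the color of $v$. So if $e_i$ is the edge of the $i$th strand in the black list, the definition reads
\begin{equation}\label{trace}
\Tr_\Phi(m)=\frac1{m!}\sum_{\alpha\in S_B}\sum_{\beta\in S_W}(-1)^\alpha(-1)^\beta\prod_{i=1}^N(\phi_{e_i})_{\beta(\pi_m(i)),\,\alpha(i)}.
\end{equation}

\subsection{The Kasteleyn matrix}

By a \emph{face} we mean a bounded face. If $\G$ is disconnected, faces are taken in each component separately.\footnote{This convention is needed even for $\n\equiv1$. Put one isolated edge inside a $4$-cycle and another outside. Both complementary regions have six sides, so the sign rule applied to them would allow $\eps\equiv1$. With unit weights the determinant would be $0$, although there are two dimer covers.} For a face $f$, let $\partial f:E\to\{0,1,2\}$ count how often its boundary walk uses each edge.

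For $\eps:E\to\{\pm1\}$ write $\eps^m=\prod_e\eps_e^{m_e}$. We call $\eps$ a choice of \emph{Kasteleyn signs} if every face $f$ satisfies
\begin{equation}\label{rule}
\eps^{\partial f}=(-1)^{\ell+1+k},
\end{equation}
where the boundary walk has length $2\ell$, and $k$ is the number of vertices with $n_v$ even whose cilium points into $f$. The \emph{Kasteleyn matrix} is the $N\times N$ matrix
\[ \widetilde K=\sum_{e\in E}\eps_e\phi_e. \]

\section{The Trace Theorem}

\subsection{Expanding the determinant}

For any $m:E\to\Z_{\ge0}$, not necessarily a multiweb, define
\[ s(m)=(-1)^{\pi_m}\,\eps^m. \]

\begin{lemma}\label{expand}
We have $\det\widetilde K=\sum_{m\in\Omega_\n}s(m)\,\Tr_\Phi(m)$.
\end{lemma}

\begin{proof}
For $N\times N$ matrices $A_1,\dots,A_N$, let
\[ D(A_1,\dots,A_N)=\sum_{\alpha,\beta\in S_N}(-1)^\alpha(-1)^\beta\prod_{i=1}^N(A_i)_{\beta(i),\,\alpha(i)}. \]
This is symmetric and multilinear, and $D(A,\dots,A)=N!\det A$. By the multinomial theorem,
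\[ \det\widetilde K=\sum_m\frac{\eps^m}{m!}\,D(\phi_{e_1},\dots,\phi_{e_N}), \]
where $m$ runs over all functions with $\sum_e m_e=N$, and $e_1,\dots,e_N$ are the edges of the strands in the black list of $m$.

A term of $D(\phi_{e_1},\dots,\phi_{e_N})$ vanishes unless $\alpha(i)\in I_b$ and $\beta(i)\in I_w$ whenever $e_i=bw$. As $\alpha$ and $\beta$ are bijections, this condition forces exactly $n_v$ strands to meet each $v$, so $m\in\Omega_\n$. For such $m$ it says that $\alpha\in S_B$ and $\beta\in S_W\pi_m$. Comparison with \eqref{trace} gives $D(\phi_{e_1},\dots,\phi_{e_N})=(-1)^{\pi_m}\,m!\,\Tr_\Phi(m)$.
\end{proof}

\subsection{Adding a face}

The strands of a single edge are consecutive in both lists. They also come in the same order in both, because we turn in opposite directions at the two ends. Hence $\pi_m$ has $\sum m_em_{e'}$ inversions, summed over the pairs of edges $\{e,e'\}$ that the two lists order oppositely. This set of pairs is fixed by the cilia and the vertex orders, so
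\begin{equation}\label{parity}
s(m)\text{ depends only on } m \text{ modulo } 2.
\end{equation}

\begin{lemma}\label{face}
Suppose $m:E\to\Z_{\ge0}$ satisfies $\deg_m(v)\equiv n_v\pmod 2$ for all $v$. Then $s(m+\partial f)=s(m)$ for every face $f$.
\end{lemma}

\begin{proof}
Let $b_1,w_1,\dots,b_\ell,w_\ell$ be the corners of $f$ in cyclic order; several of them may lie at the same vertex. Write $\partial f=p+q$, where $p$ counts the sides $b_iw_i$ and $q$ counts the sides $w_ib_{i+1}$, with indices modulo $\ell$.

Draw the strands of $m+p$, and add one new half-strand in each corner of $f$. Joining the new half-strands along the sides $b_iw_i$ gives the strands of $m+2p$. Joining them along the sides $w_ib_{i+1}$ gives the strands of $m+\partial f$. See Figure \ref{flip}. The two drawings have the same half-strands, and the number $d_v$ of them at $v$ has the parity of $n_v$.

The permutations $\pi_{m+2p}$ and $\pi_{m+\partial f}$ match black half-strands to white ones, and they differ in just two ways.
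\begin{itemize}
\item The new half-strand at $w_i$ is joined to the one at $b_{i+1}$ instead of $b_i$. This composes the permutation with an $\ell$-cycle, of sign $(-1)^{\ell-1}$.
\item In a corner with no cilium, the new half-strand has the same place in the order at its vertex whichever side it follows. In a corner containing the cilium of $v$, it comes first at $v$ in one drawing and last in the other. This renumbers the half-strands at $v$ by a $d_v$-cycle, which is odd exactly when $n_v$ is even. These cycles together have sign $(-1)^k$.
\end{itemize}
Thus the signs of the two permutations differ by the factor $(-1)^{\ell-1+k}$. By \eqref{rule}, $\eps^{m+2p}$ and $\eps^{m+\partial f}$ differ by the same factor. So $s(m+\partial f)=s(m+2p)$, and this equals $s(m)$ by \eqref{parity}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \x in {0,4.5}{
  \draw[gray!50,line width=3pt] (\x,0) rectangle (\x+2,2);
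  \draw[blue,very thick] (\x,0) -- (\x+0.42,0.42);
  \node at (\x+1,1) {$f$};
}
\draw[red,thick] (0,0) to[bend left=25] (2,0);
\draw[red,thick] (2,2) to[bend left=25] (0,2);
\draw[red,thick] (6.5,0) to[bend left=25] (6.5,2);
\draw[red,thick] (4.5,2) to[bend left=25] (4.5,0);
\foreach \x in {0,4.5}{
  \draw[fill=black] (\x,0) circle (0.08) node[below left] {$b_1$};
  \draw[fill=white] (\x+2,0) circle (0.08) node[below right] {$w_1$};
  \draw[fill=black] (\x+2,2) circle (0.08) node[above right] {$b_2$};
  \draw[fill=white] (\x,2) circle (0.08) node[above left] {$w_2$};
}
\end{tikzpicture}
\caption{\label{flip}The strands of $m+2p$ (left) and $m+\partial f$ (right). Gray bands stand for the strands of $m+p$, and the new strands are red. Counting from the blue cilium, the new half-strand at $b_1$ is last on the left and first on the right.}
\end{figure}

\subsection{Proof of the theorem}

\begin{thm}[Kenyon--Ovenhouse]\label{main}
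For every planar bipartite graph $\G$ with vertex multiplicities $\n$, cilia, Kasteleyn signs $\eps$ and connection $\Phi$,
\[ \det\widetilde K=\pm\sum_{m\in\Omega_\n}\Tr_\Phi(m). \]
The sign equals $s(m)$ for any $m\in\Omega_\n$, and so does not depend on $\Phi$.
\end{thm}

\begin{proof}
By Lemma \ref{expand} it suffices to show that $s(m)=s(m')$ for all $m,m'\in\Omega_\n$. The edges on which $m-m'$ is odd form a subgraph with all degrees even, hence an edge-disjoint union of simple cycles. Modulo $2$, each such cycle is the sum of $\partial f$ over the faces of its component that it encloses. Therefore
\[ m'\equiv m+\partial f_1+\dots+\partial f_r\pmod 2 \]
for some faces $f_1,\dots,f_r$. Adding a face boundary preserves the parity of every degree, so Lemma \ref{face} applies $r$ times. Together with \eqref{parity} it gives $s(m')=s(m)$.
\end{proof}

\begin{ex}
Join two vertices of multiplicity $2$ by two edges carrying matrices $X$ and $Y$. Let the black cilium point into the face and the white cilium point out of it. Here $\ell=k=1$, so we may take $\widetilde K=X-Y$. The two lists order the edges oppositely, and $s(m)=(-1)^{m_1m_2+m_2}$. This is $1$ on all three multiwebs $(2,0)$, $(0,2)$ and $(1,1)$. By \eqref{trace} their traces are
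\[ \det X,\qquad \det Y,\qquad x_{12}y_{21}+x_{21}y_{12}-x_{11}y_{22}-x_{22}y_{11}, \]
and these add up to $\det(X-Y)$.
\end{ex}

\begin{ex}\label{stuck}
Take $\n\equiv1$ on two nested $4$-cycles, with two further edges joining the inner black vertices to different outer white vertices. No dimer cover uses a joining edge. Each of the two hexagonal faces has a joining edge in both of its alternating sets of sides, so dimers can never be rotated around it. Face moves within $\Omega_\n$ thus cannot change the dimers on the outer cycle. Modulo $2$, however, the outer cycle is the sum of the three face boundaries, and three applications of Lemma \ref{face} compare the signs.
\end{ex}

Planarity was needed only to write $m-m'$ as a sum of faces. If $\G$ is embedded in a closed oriented surface $\Sigma$ with every face a disk satisfying \eqref{rule}, both lemmas hold unchanged. They show that $s(m)=s(m')$ whenever $m-m'$ vanishes in $H_1(\Sigma;\Z/2\Z)$. For constant rank, the dependence on the homology class is worked out in \cite{CR,Tata}.

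\end{document}
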